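# Exact laws for re-entrant localization of a spin-orbit and Rabi-coupled condensate in a random potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ground state of a non-interacting spin-orbit (SO) and Rabi-coupled Bose-Einstein condensate among random spikes in a long one-dimensional box. We prove realization-independent asymptotic formulas, with sharp constants, for its inverse participation ratio and spin purity, both in the "basins" and in the "voids" of the potential. They establish the re-entrant localization previously seen numerically in two realizations. We find the range of disorder in which SO coupling moves the condensate from a basin to a void and back. At weaker disorder, the localization peak tends to $k^2=\Omega$ rather than to the reported $k^2\approx2\Omega$, and its relative height diverges. At fixed disorder, re-entrance survives the infinite-volume limit.

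## I. Introduction

Raman lasers give neutral atoms an SO coupling $k$ and a Rabi coupling $\Omega$ [1]. The lowest band has one minimum for $k^2<\Omega$ and two for $k^2>\Omega$, and it is quartic in between [2]. These couplings modify localization in quasiperiodic [3] and random [4] potentials.

Sarkar *et al.* [5] computed ground states for two realizations of a potential made of Gaussian spikes. Without interactions, they found that SO coupling can move the condensate from a broad basin, where the potential is near its mean, to a narrow void, and then back. The inverse participation ratio (IPR) peaked near $k^2=2\Omega$. Their explanation combines perturbation theory with a strong-coupling limit. It gives no formula for the peak and does not decide whether the effect is typical.

Much more is known without spin. The optimal-fluctuation method describes low-lying states in Gaussian [6] and Poisson [7] disorder. Rigorous results cover fixed Poisson obstacles [8], the ground-state energy for logarithmically weakened obstacles [9], and the sech-shaped ground state in white noise [10]. For lattice bands with several or degenerate minima, the Lifshitz-tail exponent is known [11]. These works do not determine the IPR of an SO-coupled ground state.

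Here we obtain this IPR in the model of Ref. [5], including the quartic point and the striped states beyond it. Our variational problems are of optimal-fluctuation type, and at $k=0$ they reduce to the familiar ones. We prove that they describe the actual ground state. In particular, we exclude tunneling between distant wells, which could change the IPR without visibly changing the energy.

Section II defines the model. Section III states the results, Sec. IV proves them, and Sec. V concludes.

## II. Model, observables, and disorder

### A. Hamiltonian and lower band

On $(-L,L)$, with Dirichlet conditions, we consider
$$H=-\tfrac12\partial_x^2-ik\sigma_z\partial_x+\Omega\sigma_x+V(x).\tag{1}$$
Write $\psi_\uparrow=(a-ib)/\sqrt2$ and $\psi_\downarrow=-(a+ib)/\sqrt2$. Then $H$ is a real operator on $\psi=(a,b)$. We study real, that is, time-reversal invariant, ground states. One always exists, and a nondegenerate ground state is real up to a phase. The energy of a real state is
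$$h[\psi]=\int\Big[\tfrac12|\psi'|^2+k(a'b-ab')+\Omega(b^2-a^2)+V|\psi|^2\Big]dx.$$

Put $w=\sqrt{k^2p^2+\Omega^2}$ and $s=\min(1,\Omega/k^2)$. The lower band $p^2/2-w$ has its minimum $E_0$ at $p=\pm k_0$, where $k_0=k\sqrt{1-s^2}$. Measured from $E_0$, the band is
$$\varepsilon(p)=\begin{cases}\dfrac{p^2(w-\Omega+2\Omega\delta)}{2(w+\Omega)},\quad \delta=1-\dfrac{k^2}{\Omega},&k^2\le\Omega,\\[3mm]\dfrac{k^2(p^2-k_0^2)^2}{2(w+k^2)^2},\quad\delta=1-s^2,&k^2\ge\Omega.\end{cases}\tag{2}$$
Here $\delta$ is the inverse effective mass. The lower eigenvector is $\mathbf e(p)=(\cos\frac\vartheta2,-i\sin\frac\vartheta2)$ with $\vartheta=\arctan(kp/\Omega)$. The upper band lies $2w$ higher.

### B. Observables

For a normalized real state $|\psi_\uparrow|=|\psi_\downarrow|$, so both spin-projected IPRs of Ref. [5] equal
$$\chi=\int|\psi|^4dx.$$
We also use the purity $P=\sum_i\langle\sigma_i\rangle^2$, the potential energy $\langle V\rangle=\int V|\psi|^2dx$, and the excess kinetic energy $Q=h[\psi]-E_0-\langle V\rangle\ge0$.

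### C. Characterization of disorder

The potential is
$$V(x)=U_0\sum_iu(x-x_i),\qquad u(x)=\frac{e^{-x^2/\zeta^2}}{\zeta\sqrt\pi},$$
where the $x_i$ form a Poisson process of density $n$ on the line. Its mean is $nU_0$.

We fix $n,\zeta,\Omega>0$ and $k_{\max}>\sqrt\Omega$, and let $L\to\infty$. The parameters $k\in[0,k_{\max}]$ and $U_0$ may depend on $L$, provided $(\ln L)^{-A}\le U_0\le A$ for some constant $A$. Define
$$S=\ln L,\qquad D=nU_0^2S,\qquad \ell=\frac Sn,\qquad\Gamma=\frac{nU_0}{\delta\ell^{-2}+\ell^{-4}}.\tag{3}$$
The length $\ell$ is that of the largest void, and $\Gamma$ compares the mean potential with the confinement energy in it.

We write $X\simeq Y$ if $X/Y\to1$ in probability, and $X\asymp Y$ if the ratio stays between positive constants. "With high probability" means with probability tending to one.

## III. Localization of the non-interacting condensate

### A. Ground states in basins and voids

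For $k^2<\Omega$ set $\gamma=\gamma_\zeta=1$. For $k^2>\Omega$ set
$$\gamma=1+\tfrac12s^2,\qquad\gamma_\zeta=1+\tfrac12s^2e^{-2k_0^2\zeta^2}.$$
These factors come from density stripes. Let $C_4$ be the largest constant such that $\int v''^2\ge C_4(\int v^4)^4$ for all normalized real $v$. We show below that $28.27<C_4<29.61$.

**Theorem.** The following statements hold for every real ground state.

(i) *Basin.* If $\Gamma\to0$, then $\langle V\rangle\simeq nU_0$ and
$$\chi\simeq\begin{cases}\gamma\left(\dfrac{\gamma_\zeta D}{18\,\delta^2}\right)^{1/3},&|k^2-\Omega|\gg D^{2/7},\\[3mm]\left(\dfrac{2\Omega^2D}{C_4^2}\right)^{1/7},&|k^2-\Omega|\ll D^{2/7}.\end{cases}\tag{4}$$

(ii) *Void.* If $\Gamma\to\infty$, then $\langle V\rangle/nU_0\to0$ in probability and
$$\chi\simeq\begin{cases}3\gamma/(2\ell),&|k^2-\Omega|\gg\ell^{-2},\\ c_b/\ell,&|k^2-\Omega|\ll\ell^{-2},\end{cases}\tag{5}$$
where $c_b\approx1.852$ is given by Eq. (19).

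(iii) In both regimes $P\simeq\min(1,\Omega^2/k^4)$.

The second line of Eq. (4) equals $c\,(\Omega^2D)^{1/7}$ with $0.419<c<0.425$.

### B. Effect of the SO and Rabi couplings

**Corollary.**

(a) Let $S^{-4}\ll U_0\ll S^{-2}$. The ground state lies in a basin for every fixed $k^2\ne\Omega$ and in a void for $k^2=\Omega$. The ratio $\chi(\sqrt\Omega)/\chi(0)$ diverges as $(U_0S^2)^{-2/3}$.

(b) Let $U_0\ll S^{-4}$. The ground state lies in a basin for all $k$. Let $k_*$ maximize the median of $\chi$, up to a factor $1+o(1)$. Then $k_*^2>\Omega$ for large $L$, and
$$k_*^2-\Omega\asymp D^{2/7},\qquad\frac{\operatorname{median}\chi(k_*)}{\operatorname{median}\chi(0)}\asymp D^{-4/21}\to\infty.\tag{6}$$

(c) Let $U_0\gg S^{-2}$, for example $U_0$ fixed. The ground state lies in a void for all $k$. At fixed $k$, the ratio $\chi(k)/\chi(0)$ tends to $1$ for $k^2<\Omega$, to $2c_b/3$ for $k^2=\Omega$, and to $1+\Omega^2/2k^4$ for $k^2>\Omega$.

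In all three cases the limit of $\chi(k)/\chi(0)$ decreases to 1 as $k$ grows beyond $\sqrt\Omega$. Part (a) is the basin–void–basin sequence of Ref. [5].

The samples of Ref. [5] have $n=5$, $U_0=0.15$ and $L=51.2$, so $D\approx0.44$. They are too short for a quantitative test. Still, Eq. (4) gives $\chi(0)\approx0.29$, between the reported values $0.15$ and $0.38$. Also $D^{2/7}\approx0.8$ is comparable to the $\Omega$ used there, so a peak near $2\Omega$ is compatible with Eq. (6).

## IV. Derivation of the localization laws

Throughout, $C$ and $c$ are positive constants independent of $L$, and $\|\cdot\|$ is the $L^2$ norm. For a normalized state we put $f=u*|\psi|^2$, so that $\langle V\rangle=U_0\sum_if(x_i)$.

### A. Reduction to an envelope

It suffices to argue along subsequences. We choose an inverse length $\kappa$, an energy $\mu$ and a quadratic form $\mathcal K$ as follows.

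| | Off-critical: $\delta/\kappa^2\to\infty$ | Critical: $(k^2-\Omega)/\kappa^2\to\tau\in\mathbb R$ |
|---|---|---|
| $\kappa$, basin | $(8\gamma_\zeta D/\delta^2)^{1/3}$ | $2(\Omega^2D)^{1/7}$ |
| $\kappa$, void | $1/\ell$ | $1/\ell$ |
| $\mu$ | $\delta\kappa^2/2$ | $\kappa^4/8\Omega$ |
| $\mathcal K[v]$ | $\int\lvert v'\rvert^2$ | $\int(v''^2-4\tau v'^2+4\tau_+^2v^2)$ |

Here $\tau_+=\max(\tau,0)$. Every sequence has a subsequence in one of these columns, with $k^2-\Omega$ of constant sign. We call the off-critical case with $k^2>\Omega$ *striped*. In the critical case $\gamma$ and $\gamma_\zeta$ are read as 1.

In all cases $\mu\asymp\kappa^2(\delta+\kappa^2)$, and $1/\kappa$ and $1/\mu$ are bounded by powers of $S$. In a void, $\kappa S=n$ and $\mu/U_0\to0$. In a basin,
$$\mu=\sqrt{2\gamma_\zeta D\kappa}\asymp U_0\sqrt{\kappa S},\qquad\kappa S\to0.$$
The last limit holds because $\kappa S\asymp\min\{(U_0S^4)^{2/7},(U_0S^2/\delta)^{2/3}\}$, while $\Gamma\asymp\min\{U_0S^4,U_0S^2/\delta\}$.

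Let $q=\big||p|-k_0\big|$. Equation (2) gives $\varepsilon\asymp q^2(\delta+q^2)/(1+q^2)$, uniformly in $k$. Hence
$$q^2\le C\kappa^2(1+\varepsilon/\mu).\tag{7}$$
Set $p_0=k_0$ in the striped case and $p_0=0$ otherwise. By Eq. (2), $\varepsilon(p_0+\kappa\xi)/\mu$ converges locally uniformly to the Fourier symbol of $\mathcal K$.

To a real envelope $v$ we associate the state $\Psi_v=\sqrt\kappa\,v(\kappa x)(1,0)$. In the striped case $v$ may be complex, and instead
$$\Psi_v=\sqrt{2\kappa}\,\mathrm{Re}\big[v(\kappa x)e^{ik_0x}\mathbf e(k_0)\big],\qquad|\Psi_v|^2=\kappa\big[|v|^2+s\,\mathrm{Re}(v^2e^{2ik_0x})\big].\tag{8}$$

**Lemma 1.** (a) Suppose normalized real states $\psi$ have $Q=O(\mu)$. Then there are envelopes $v$, bounded in $H^1$ (in $H^2$ if critical), such that $\|v\|\to1$, $\|\psi-\Psi_v\|\to0$, $Q/\mu\ge\mathcal K[v]-o(1)$, and
$$\frac\chi\kappa=\gamma\!\int|v|^4+o(1),\qquad\frac{\|f\|^2}\kappa=\gamma_\zeta\!\int|v|^4+o(1),\qquad P=s^2+o(1).\tag{9}$$

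(b) For each normalized real $v\in C_c^\infty$ there are normalized real states, supported within $\kappa^{-1/2}$ of the support of $\Psi_v$, that satisfy Eq. (9), $Q/\mu\to\mathcal K[v]$ and $\|f\|_\infty=O(\kappa)$.

*Proof.* (a) The upper-band part of $\psi$ has squared norm $O(\mu)$. Let $\Xi\to\infty$ so slowly that the symbol converges uniformly on $|\xi|\le\Xi$, that $\kappa\Xi\to0$, and that $\kappa\Xi/k_0\to0$ in the striped case.

Keep the lower-band part with $|p\mp p_0|\le\kappa\Xi$, and replace $\mathbf e(p)$ there by $\mathbf e(\pm p_0)$. The result has the form $\Psi_v$. Convergence of the symbol gives the bound on $Q$ and the Sobolev bounds.

By Eq. (7), $r=\psi-\Psi_v$ satisfies $\|r\|\to0$ and $\int q^2|\hat r|^2=O(\kappa^2)$. Write $r=2\,\mathrm{Re}(ze^{ik_0x})$, where $ze^{ik_0x}$ is its positive-momentum part. Then $\|r\|_4^4\le C\|z\|^3\|z'\|=o(\kappa)$.

It remains to evaluate Eq. (9) on $\Psi_v$. The two terms of the density (8) have disjoint Fourier supports. Convolution with $u$ multiplies them by $1+o(1)$ and $e^{-k_0^2\zeta^2}+o(1)$, respectively. Finally, $\int(a^2-b^2)=s+o(1)$, $\int ab\to0$ and $\langle\sigma_z\rangle=0$, which gives $P$.

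(b) Apply the Fourier multiplier $\mathbf e(p)$ to $\sqrt\kappa\,v(\kappa x)$, or to $\sqrt{2\kappa}\,v(\kappa x)\cos k_0x$ in the striped case. Dominated convergence gives $Q/\mu\to\mathcal K[v]$. The state differs from $\Psi_v$ by $O(\kappa)$ in $L^2$ and by $O(\kappa^{3/2})$ in $L^\infty$. Every derivative of $\mathbf e$ is bounded uniformly in $k$. Therefore a cutoff at distance $\kappa^{-1/2}$ changes the state in $H^1$ by less than any power of $\kappa$. ∎

### B. Fluctuations of the spikes

Let $R=\exp(S^{1/4})$, which exceeds every power of $S$. Define windows $I_j=\{|x-jR|<R\}$ and $W_j=\{|x-jR|<2R\}$. Write $\Sigma(g)=\sum_{x_i\in W_j}g(x_i)$.

**Lemma 2.** For each $\theta\in(0,1]$ there is an event $G_j(\theta)$ of probability $1-o(L^{-\theta})$, depending only on the spikes in $W_j$, with the following property. On it, every normalized real $\psi$ supported in $I_j$ satisfies
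$$\Sigma(f)\ge n-C\sqrt{\kappa S}\,(1+Q/\mu)^{1/2}.\tag{10}$$
If also $Q\le K\mu$ and $\beta=B\sqrt{S/\kappa}$, with $K$ and $B$ fixed, then
$$\beta\,\Sigma(f)\ge n\int(1-e^{-\beta f})\,dx-\theta S-o(S).\tag{11}$$

*Proof.* Put $t=(1+Q/\mu)^{1/2}$ and write $\psi=2\,\mathrm{Re}(ze^{ik_0x})$ as above. Equation (7) gives $\|z'\|\le C\kappa t$. Expanding $|\psi|^2$ and convolving with $u$ gives
$$f=\sum_{m=0}^2c_mf_m,\qquad(c_0,c_1,c_2)=(1,\cos2k_0x,\sin2k_0x).$$
Here $\|f_m\|_1\le1$ and $\|f_m'\|_\infty\le C$. Both $\|f_m\|_\infty$ and the total variation $\mathrm{TV}(f_m)$ are at most $C\kappa t$.

Divide $W_j$ into $\lceil R^3\rceil$ equal cells. Replace each $f_m$ by its cell averages, and by zero outside $W_j$. Except with probability $e^{-cR}$, the window contains at most $8nR$ spikes. The replacement then changes $\Sigma(f)$ and $\int f$ by $O(1/R)$, which is negligible even after multiplication by $\beta$.

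Let $dM=\sum_i\delta_{x_i}-n\,dx$. If $J$ is a union of $\nu$ intervals made of cells, Bernstein's inequality gives
$$\Pr\Big(\Big|\int_Jc_m\,dM\Big|>\sqrt{2n|J|y}+y\Big)\le2e^{-y}.$$
There are at most $R^{7\nu}$ such sets. With $y=2S+8\nu\ln R$, the bound holds for all $J$ and $m$ at once, except with probability $o(L^{-2})$. Integrating over the level sets of a step function $r$ and using Cauchy–Schwarz, we obtain
$$\Big|\int r\,c_m\,dM\Big|\le C\big(\sqrt{\|r\|_1Y}+Y\big),\qquad Y=S\|r\|_\infty+\mathrm{TV}(r)\ln R.\tag{12}$$
Taking $r=f_m$ and using $\kappa S\le n$ proves Eq. (10).

To prove Eq. (11), let $g_m=\beta f_m$ and $\Delta=S^{-1/4}\sqrt{\kappa S}$. For $y_0\in(\Delta/2,\Delta)$ define
$$\tilde g_m=\Delta\,\mathrm{sgn}(g_m)\,\#\{i\ge0:|g_m|>y_0+i\Delta\}.$$
Then $|\tilde g_m-g_m|\le\Delta$ and $|\tilde g_m|\le2|g_m|$. Averaging the number of level crossings over $y_0$ shows that some choice has $\mathrm{TV}(\tilde g_m)\le2\,\mathrm{TV}(g_m)\le CS^{1/4}\Delta$. For large $L$, each $\tilde g_m$ thus consists of at most $S^{1/2}$ jumps $\pm\Delta$ at cell boundaries.

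There are only $\exp O(S^{3/4})$ functions $\tilde g=\sum c_m\tilde g_m$ of this kind. For each of them,
$$Z(\tilde g)=n\int(1-e^{-\tilde g})\,dx-\Sigma(\tilde g)$$
satisfies $\mathbb E\,e^{Z}=1$, by the Poisson Laplace formula. Markov's inequality gives $Z(\tilde g)\le\theta S+S^{4/5}$ for all of them, except with probability $o(L^{-\theta})$. This condition and the two preceding events define $G_j(\theta)$.

With $g=\sum c_mg_m$ and $\Phi(y)=e^{-y}-1+y$,
$$Z(g)-Z(\tilde g)=-\int(g-\tilde g)\,dM-n\int[\Phi(g)-\Phi(\tilde g)]\,dx.$$
The first term is $O(S^{7/8})$ by Eq. (12). Since $g$ and $\tilde g$ are bounded, the second is at most $C\Delta\sum_m\|g_m\|_1=O(S^{3/4})$ in modulus. ∎

### C. Energy in one window

Define $\mathcal E[\psi]=(h[\psi]-E_0-nU_0)/\mu$ in a basin and $\mathcal E[\psi]=(h[\psi]-E_0)/\mu$ in a void. The limiting problems, over normalized $v$, are
$$\lambda(\theta)=\inf_v\Big\{\mathcal K[v]-\Big(\theta\!\int|v|^4\Big)^{1/2}\Big\}\ \ \text{(basin)},\qquad\lambda(\theta)=\inf_{v\in C_c^\infty(0,\theta)}\mathcal K[v]\ \ \text{(void)}.\tag{13}$$

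Both are continuous and strictly decreasing in $\theta>0$. In a basin, $\lambda$ is concave in $\sqrt\theta$. It is also negative, as a broad wave packet at a zero of the symbol shows, so $\int|v|^4$ stays away from zero along minimizing sequences. In a void, continuity follows by scaling. Strictness holds because an eigenfunction of an ordinary differential operator cannot vanish on a subinterval.

**Lemma 3.** (a) On $G_j(\theta)$, every normalized real $\psi$ supported in $I_j$ has $\mathcal E[\psi]\ge\lambda(\theta)-o(1)$.

(b) If $\theta=1$ and also $\mathcal E[\psi]\le\lambda(1)+o(1)$, then $Q=O(\mu)$. In a basin, the envelopes form a minimizing sequence for $\lambda(1)$. In a void, a subsequence of them converges in $L^4$, after translation, to a minimizer.

(c) With high probability, the ground state has $\mathcal E\le\lambda(1)+o(1)$.

*Proof of (a) and (b).* Consider any sequence of configurations and states with $\mathcal E$ bounded above. Since the spikes are repulsive, $\langle V\rangle\ge U_0\Sigma(f)$.

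In a basin, Eq. (10) gives $Q/\mu-C(1+Q/\mu)^{1/2}\le C$, so $Q=O(\mu)$. Insert $1-e^{-y}\ge y-y^2/2$ in Eq. (11), and optimize $B$ along a subsequence on which $\|f\|^2/\kappa$ converges. This gives
$$\langle V\rangle\ge nU_0-\sqrt{2\theta D}\,\|f\|-o(\mu).$$
By Lemma 1, $\mathcal E\ge\mathcal K[v]-(\theta\int|v|^4)^{1/2}-o(1)$, which proves both claims.

In a void, $Q=O(\mu)$ and $\Sigma(f)=O(\mu/U_0)\to0$. Use the variable $y=\kappa x$. By Lemma 1, $f/\kappa$ differs by $o(1)$ in $L^1(dy)$ from
$$F=|v|^2+s'\,\mathrm{Re}\big(v^2e^{2ik_0y/\kappa}\big),$$
where $s'=se^{-k_0^2\zeta^2}\le1$ in the striped case and $s'=0$ otherwise. Equation (11) therefore gives, for every fixed $B$,
$$\int(1-e^{-BF})\,dy\le\theta+o(1).\tag{14}$$
Taking $B=1/(2t)$ shows that $F$ has mass at most $4t+o(1)$ on the set $\{|v|^2\le t\}$.

We now use concentration compactness [12]. Because $v$ is bounded in $H^1$, each point with $|v|^2>t$ has mass at least $ct^2$ within unit distance. Such points therefore lie in a bounded number of unit intervals. A diagonal argument gives profiles $v_\alpha$, which are local limits of $v$ about mutually diverging centers, with $\sum_\alpha\|v_\alpha\|^2=1$.

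The form $\mathcal K$ is the integral of a nonnegative local density, namely $(v''+2\tau v)^2$ when $\tau>0$. Weak lower semicontinuity gives $\sum_\alpha\mathcal K[v_\alpha]\le\liminf\mathcal K[v]$.

In Eq. (14), average over the rapid phase, which is possible since $k_0/\kappa\to\infty$ in the striped case. Then let $B\to\infty$. It follows that the sets $\{v_\alpha\ne0\}$ have total length at most $\theta$.

Split each profile over the components of $\{v_\alpha\ne0\}$. In the critical case use $\{(v_\alpha,v_\alpha')\ne0\}$, which differs only by isolated points. Each piece satisfies Dirichlet, respectively clamped, conditions on an interval of length at most $\theta$. Hence $\liminf\mathcal K[v]\ge\lambda(\theta)$.

For $\theta=1$, strict monotonicity of $\lambda$ allows equality only if there is a single piece, of length 1, and it is a minimizer. Convergence is then strong in $L^2$, and hence in $L^4$.

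*Proof of (c).* Fix $\theta<1$ and a nearly optimal real $v\in C_c^\infty$ for $\lambda(\theta)$. We use translates of the state in Lemma 1(b). With high probability, each interval $[m,m+1]$ contains at most $L+|m|$ spikes. Spikes farther than $cS$ from the state then contribute $o(\mu)$.

In a void, take $\theta<\theta'<1$. An interval of length $\theta'\ell$ is empty with probability $L^{-\theta'}$, and the box contains $L^{1-o(1)}$ disjoint such intervals. With high probability one is empty, and we place the state at its center.

In a basin, $\beta\|f\|_\infty\to0$ whenever $|\beta|=O(\sqrt{S/\kappa})$. The logarithmic moment generating function of $\int_{W_j}f\,dM$ is then $(1+o(1))n\beta^2\|f\|^2/2$. The Gärtner–Ellis theorem [13] gives
$$\Pr\Big(\int_{W_j}f\,dM\le-\sqrt{2n\theta S}\,\|f\|\Big)=L^{-\theta+o(1)}.$$
With high probability this occurs in one of the $L^{1-o(1)}$ disjoint windows.

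In both regimes, letting $\theta\to1$ completes the proof. ∎

### D. Absence of tunneling between distant wells

We combine an Agmon estimate [14] with an antichain argument. Antichains were used for Bernoulli and Poisson disorder in Ref. [15], and the use of distant potential tails to smooth level statistics appears in Ref. [16].

**Lemma 4.** With high probability, every real ground state has all but $2/L$ of its mass in one interval of length $10R$.

*Proof.* Call a window meeting the box *marked* if $G_j(0.95)$ fails. Let $\mathcal Z$ be the union of the marked $I_j$. Call a configuration *regular* if it satisfies three conditions:

1. The energy bound of Lemma 3(c) holds.
2. Each $[m,m+1]$ contains at most $L+|m|$ spikes.
3. Any two marked windows have either $|j-j'|\le3$ or $|j-j'|R>10\sqrt L$.

Marks with $|j-j'|\ge4$ are independent, so the third condition fails with probability $O(L^{3/2-1.9})$. Thus the configuration is regular with high probability.

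Let $E$ be the ground-state energy and $\rho^2=\mu[\lambda(0.95)-\lambda(1)]/4$. Choose a partition of unity $\sum\eta_j^2=1$ with $\eta_j$ supported in $I_j$ and $\sum\eta_j'^2\le C/R^2$. Then
$$h[\phi]=\sum_jh[\eta_j\phi]-\tfrac12\sum_j\int\eta_j'^2|\phi|^2.$$
For a regular configuration, Lemma 3(a) therefore gives $h[\phi]\ge(E+2\rho^2)\|\phi\|^2$ for every real $\phi$ vanishing on $\mathcal Z$. In particular, $\mathcal Z$ is not empty.

For a ground state $\psi$ and a real Lipschitz function $\eta$, the eigenvalue equation gives
$$h[\eta\psi]-E\|\eta\psi\|^2=\tfrac12\int\eta'^2|\psi|^2.\tag{15}$$
Take $\eta=e^{\rho d}-1$, where $d(x)$ is the distance to $\mathcal Z$. Then $2\rho^2\|\eta\psi\|^2\le\rho^2(\|\eta\psi\|^2+1)$, so
$$\|e^{\rho d}\psi\|\le2.\tag{16}$$
Recall that $1/\rho$ is bounded by a power of $S$.

Let $\mathcal C_j=\{|x-jR|\le5R\}$. Let $\mathcal A_j$ be the set of regular configurations in which $j$ is marked and some real ground state has mass at least $1/L$ both in $\mathcal C_j$ and in $\{|x-jR|\ge2\sqrt L\}$.

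Suppose $\omega,\omega'\in\mathcal A_j$, where $\omega'$ is obtained from $\omega$ by adding spikes in $J_j=[jR+2R,\,jR+L^{1/5}]$. The Gaussian tail of an added spike is at least $\exp(-CL^{2/5})$ on $\mathcal C_j$. Using the ground state of $\omega'$ as a trial state for $\omega$ gives
$$E(\omega')-E(\omega)\ge\exp(-CL^{2/5}).\tag{17}$$

Conversely, multiply the ground state of $\omega$ by a cutoff that vanishes for $|x-jR|\le\sqrt L$ and equals 1 beyond $2\sqrt L$. The product has mass at least $1/L$. The cutoff varies only where $d\ge\sqrt L/2$, and the added potential on its support is at most $e^{-cL}$. Equations (15) and (16) give
$$E(\omega')-E(\omega)\le\exp(-L^{0.49}).\tag{18}$$
Equations (17) and (18) are incompatible for large $L$.

Thus, once the spikes outside $J_j$ are fixed, no configuration of $\mathcal A_j$ strictly contains another. Generate the spikes in $J_j$ as the first $N$ terms of an independent uniform sequence, with $N$ Poisson distributed. For each sequence, at most one value of $N$ lies in $\mathcal A_j$. The conditional probability of $\mathcal A_j$ is therefore at most
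$$\max_m\Pr(N=m)\le CL^{-1/10}.$$
The mark of $j$ is independent of the spikes in $J_j$. Hence $\sum_j\Pr(\mathcal A_j)\le CL^{1-0.95-0.1}\to0$.

Finally, take a regular configuration outside all $\mathcal A_j$. By Eq. (16), some marked $\mathcal C_j$ carries mass at least $1/L$. The mass beyond distance $2\sqrt L$ from $jR$ is then below $1/L$. By Eq. (16) and condition 3, so is the mass between distances $5R$ and $2\sqrt L$. ∎

### E. Proof of the theorem and the corollary

Cut the ground state off outside $|x-jR|\le6R$ and normalize it. By Lemma 4, Eq. (15) and the bound $\|\psi'\|\le C$, this changes its energy, $\chi$ and $P$ by at most a negative power of $L$.

Lemmas 2 and 3 hold equally with $R$ replaced by $20R$. With high probability, all the corresponding events $G_j(1)$ occur, and the cut-off state lies in one of these larger windows. Lemmas 3(b) and 1 therefore apply to it. This proves (iii).

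The statements about $\langle V\rangle$ follow because $\mu/U_0\to0$. Indeed, $\langle V\rangle\le E-E_0$ in both regimes. In a basin, the cut-off state also gives $\langle V\rangle\ge nU_0-O(\mu)$.

It remains to evaluate $X=\int|v|^4$, since $\chi=\gamma\kappa(X+o(1))$.

*Basin.* Off criticality, the sharp inequality $\int|v'|^2\ge3X^2$ holds for normalized $v$, with equality for sech profiles [17]. Thus $\lambda(1)=\min_X(3X^2-\sqrt X)$, and every minimizing sequence has $X\to12^{-2/3}$. At $\tau=0$, the same argument with $C_4X^4-\sqrt X$ gives $X\to X_0=(8C_4)^{-2/7}$. Inserting $\kappa$ yields Eq. (4).

A Gaussian trial function gives $C_4\le3\pi^2$. For a lower bound, use the sharp Hausdorff–Young inequality [18] for the unitary Fourier transform, followed by Hölder's inequality:
$$X\le\frac{2}{3\sqrt3\,\pi}\|\hat v\|_{4/3}^4\le\frac{2(1+\|v''\|^2)^2}{3\sqrt3\,\pi}\int\frac{d\xi}{(1+\xi^4)^2}=\frac{(1+\|v''\|^2)^2}{2\sqrt6}.$$
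Dilating $v$ so that $\|v''\|^2=1/7$ gives $C_4\ge576\cdot7^7/8^8>28.27$.

*Void.* Place the unit interval at $|y|\le1/2$. Off criticality, the minimizer is $\sqrt2\cos\pi y$ up to a phase, so $X=3/2$. At $\tau=0$ it is the fundamental mode of a clamped beam,
$$v=\frac{\cos\beta_1y}{\cos(\beta_1/2)}-\frac{\cosh\beta_1y}{\cosh(\beta_1/2)}.$$
Here $\beta_1\approx4.730$ is the first positive root of $\tan(\beta_1/2)=-\tanh(\beta_1/2)$. This function is normalized. With $t_1=\tanh(\beta_1/2)$, direct integration gives
$$X=c_b=\tfrac94-\tfrac34t_1^3\big(t_1-2/\beta_1\big)\approx1.852.\tag{19}$$
This proves the theorem. Parts (a) and (c) of the corollary follow by evaluating $\Gamma$.

*Position of the peak.* Put $A_1=\|v'\|^2$, $A_2=\|v''\|^2$ and
$$m(\tau)=\sup_{\|v\|=1}\big(\sqrt X+4\tau A_1-A_2\big).$$
The maximizing sequences are the minimizing sequences of the critical basin problem. They are bounded in $H^2$, locally uniformly in $\tau$. Their limit triples $(A_2,A_1,X)$ thus form a nonempty compact set that is upper semicontinuous in $\tau$. Stationarity under dilations gives, for every such triple,
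$$4A_2-8\tau A_1=\tfrac12\sqrt X,\qquad m(\tau)=\tfrac78\sqrt X+2\tau A_1.\tag{20}$$

For $\tau\le0$, the first identity and $A_2\ge C_4X^4$ imply $X\le X_0$.

For $\tau>0$, let $A_1^*\ge3X_0^2$ be the largest value of $A_1$ at $\tau=0$. Then $m(\tau)\ge m(0)+4\tau A_1^*$, while $A_1\le A_1^*+o(1)$ as $\tau\downarrow0$. The second identity gives
$$\tfrac78\sqrt X\ge\tfrac78\sqrt{X_0}+2\tau A_1^*-o(\tau).$$
So at some $\tau_1>0$, all limit triples have $X\ge X_0+c$.

Now let $U_0\ll S^{-4}$ and $\kappa=2(\Omega^2D)^{1/7}$. At $k^2=\Omega+\tau_1\kappa^2$, the median of $\chi/\kappa$ is at least $X_0+c-o(1)$. Suppose $(k_*^2-\Omega)/\kappa^2\to\tau\in[-\infty,\infty]$ along a subsequence. If $\tau=\pm\infty$, Eq. (4) gives $\chi/\kappa\to0$. If $\tau\le0$ is finite, then $\chi/\kappa\le X_0+o(1)$. Both contradict maximality, so $0<\tau<\infty$.

This holds for every convergent subsequence, so $k_*^2-\Omega\asymp D^{2/7}$ and the maximal median is of order $D^{1/7}$. Dividing by $\chi(0)\simeq(D/18)^{1/3}$ proves Eq. (6). ∎

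## V. Conclusions

Re-entrant localization is a typical property of long samples, and the single parameter $\Gamma$ separates basin from void ground states. As $k^2$ approaches $\Omega$, the effective mass diverges and confinement becomes cheap. In a basin this changes the IPR from order $D^{1/3}$ to order $D^{1/7}$. For $(\ln L)^{-4}\ll U_0\ll(\ln L)^{-2}$, it drives the condensate into a void. Beyond $k^2=\Omega$, density stripes keep the IPR above its $k=0$ value, and this effect persists at fixed disorder.

The results are asymptotic in $\ln L$ and give no error bars for short samples. They do not cover the crossover $\Gamma\asymp1$ or the interacting condensates also studied in Ref. [5]. Those two problems remain open.
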